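\documentclass{amsart}
\title{Stable Grothendieck Rings of Wreath Product Categories via Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ginf}{\mathcal{G}_\infty(\mathcal{C})}
\newcommand{\W}[1]{\mathcal{W}_{#1}(\mathcal{C})}
\newcommand{\hopf}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\vl}{{\vec{\lambda}}}
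\newcommand{\vm}{{\vec{\mu}}}
\newcommand{\vn}{{\vec{\nu}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
Let $\C$ be the category of finite-dimensional modules over a Hopf algebra, over an algebraically closed field of characteristic zero. Ryba proved that the Grothendieck rings of the wreath product categories $\W{n}$ have a limit as $n\to\infty$, that this limit is a tensor product of universal enveloping algebras, and that its distinguished basis has an exponential generating function. We give a short proof of all three statements. The generating function records the class of a tensor power $M^{\boxtimes n}$, so it is multiplicative in $M$, and this property determines its logarithm. The proof uses no Mackey theory and no earlier stability theorem, and it applies to any tensor category.
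\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
This paper concerns tensor products of modules over the wreath product $\hopf\wr S_n$ of a Hopf algebra $\hopf$ with a large symmetric group. Put $\C=\hopf\text{-mod}$. Ryba \cite{Ryba} proved that the multiplicities in these tensor products stabilise as $n\to\infty$. They therefore define a ring $\Ginf$, with a basis $X_\vl$ indexed by multipartitions. For $\hopf=k$ the stability is a theorem of Murnaghan \cite{Mur}, and for finite groups it was proved by Sam and Snowden \cite{SS}. Ryba also identified $\Ginf$ with the Grothendieck ring of the Deligne category $S_t(\C)$ studied by Mori \cite{Mori} and Harman \cite{Har}; we will not need that identification.

\medskip\noindent
We give a new proof of the two main results of \cite{Ryba}, together with the stability on which they rest. The first result (Theorem \ref{structure} below) says that certain elements $T_l(U)$ present $\Ginf$ as a tensor product of copies of the enveloping algebra of the Grothendieck ring of $\C$. The second, which is the main theorem of that paper (Theorem \ref{main} below), expresses the basis in this presentation:
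\[
\sum_{\vl}s_\vl\,X_\vl=\Big(\sum_{r\ge0}(-1)^re_r^{(\one)}\Big)\prod_{l\ge1}\exp\Big(T_l\Big(\log\Big(1+\sum_Up_l^{(U)}[U]\Big)\Big)\Big).
\]
The only earlier proof that we know of is the original one. It constructs the ring using Mackey theory, double cosets of Young subgroups, and the stability of Kronecker and Littlewood--Richardson coefficients. It then uses Harman's description of the associated graded ring, an inversion formula for induced products of the $T_l(U)$, and a resummation over words and partitions.

\medskip\noindent
We replace all of these steps by the isomorphism
\begin{equation}\label{monoidal}
M^{\boxtimes n}\otimes N^{\boxtimes n}\cong(M\otimes N)^{\boxtimes n}.
\end{equation}
Let $F$ be the left side of the formula above, divided by the first factor on the right. By Schur--Weyl duality, $F$ records the class of $(\one\oplus M)^{\boxtimes n}$ for a generic object $M$. So \eqref{monoidal} becomes the functional equation
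\[
F(\ba)F(\bb)=F(\ba+\bb+\ba\bb).
\]
This equation does not involve $n$, which gives stability. Its multilinear terms give the presentation. Iterating it gives $F(\ba)^m=F((1+\ba)^m-1)$, and the derivative in $m$ at $m=0$ is the main theorem.

\medskip\noindent
The ingredients have precedents. The decomposition of tensor powers is classical; see \cite[Chapter I, Appendices A and B]{Mac}. The isomorphism \eqref{monoidal}, and a two-step version of the filtration in Lemma \ref{power}, are among the inputs to the Mackey calculations of \cite[Section 4]{Ryba}. Our auxiliary basis $Z_\vl$ occurs in \cite{Har,Ryba,Ryba2}. For $\hopf=k$ the functional equation is equivalent to Littlewood's formula for reduced Kronecker coefficients \cite{Lit}, which was treated by Hopf algebra methods in \cite{Thi,FJK}. For general $\C$, Ryba deduces the functional equation from his main theorem by the Baker--Campbell--Hausdorff formula \cite[proof of Theorem 10.2]{Ryba}, and in \cite{Ryba2} he goes on to realise the ring as the distributions on a formal group. Recovering a logarithm from $m$-th powers is a standard device. What we add is a direct proof of the functional equation, and the observation that everything else follows from it.

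\medskip\noindent
Sections 2 and 3 fix notation and state the classical facts we use. Section 4 decomposes tensor powers, and Section 5 proves the functional equation and constructs $\Ginf$. The presentation is obtained in Section 6 and the generating function in Section 7. Section 8 records two consequences, and Section 9 passes from Hopf algebras to tensor categories.

\section{Preliminaries}
\noindent
Let $k$ be an algebraically closed field of characteristic zero, $\hopf$ a Hopf algebra over $k$, and $\C$ the category of finite-dimensional $\hopf$-modules. The set $I$ of isomorphism classes of simple objects may be infinite, and it contains the trivial module $\one$. The symbol $\G(-)$ denotes the Grothendieck ring with rational coefficients. We put $A=\G(\C)$. This algebra has basis $[U]$, $U\in I$, and need not be commutative.

\medskip\noindent
For a $\mathbb{Q}$-vector space $B$ and a set $x$ of commuting variables, $B[[x]]$ is the space of all formal sums of monomials in $x$ with coefficients in $B$. If $B$ is an algebra then so is $B[[x]]$, with the variables central. Linear maps are applied to series coefficient by coefficient.

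\section{Partitions and Symmetric Functions}
\subsection{Three Classical Facts}
We write $e_r,h_r,p_r,s_\lambda$ for the elementary, complete, power-sum and Schur symmetric functions, $\Sp^\lambda$ for the Specht module, and $\chi^\lambda_\mu$ for its character on cycle type $\mu$. We write $\lambda\prec\mu$ if $\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$. The following can be found in \cite[Chapter I]{Mac}.

\medskip\noindent
\emph{Frobenius' formula.} We have $s_\lambda=\sum_{\mu}\chi^\lambda_\mu\,p_\mu/z_\mu$, where $z_\mu$ is the order of the centraliser of a permutation of cycle type $\mu$. In particular, for $\lambda\vdash l$ the coefficient of $p_l$ in $s_\lambda$ is $\chi^\lambda_{(l)}/l$.

\medskip\noindent
\emph{Pieri's rule.} We have $h_ms_\lambda=\sum s_\mu$ and $\Ind_{S_{|\lambda|}\times S_m}^{S_{|\lambda|+m}}(\Sp^\lambda\boxtimes\Sp^{(m)})=\bigoplus\Sp^\mu$, where $\mu$ runs over the partitions of $|\lambda|+m$ with $\lambda\prec\mu$.

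\medskip\noindent
\emph{Schur--Weyl duality.} Let $V$ be a vector space with a basis of vectors of weights $w_1,\dots,w_d$, where weights are monomials and multiply under tensor products. Then $V^{\otimes r}=\bigoplus_{\lambda\vdash r}\mathbb{S}_\lambda(V)\otimes\Sp^\lambda$, and the weights of the multiplicity space $\mathbb{S}_\lambda(V)$ add up to $s_\lambda(w_1,\dots,w_d)$.

\subsection{Sets of Variables and Substitution}\label{subst}
A \emph{multipartition} is a function $\vl$ from $I$ to partitions whose size $|\vl|=\sum_U|\vl(U)|$ is finite. Take a copy $\Lambda^{(U)}_{\mathbb{Q}}$ of the ring of symmetric functions for each $U\in I$, mark its elements with a superscript $(U)$, and put $s_\vl=\prod_Us_{\vl(U)}^{(U)}$. We treat the $p_l^{(U)}$ as independent variables, so that the completed tensor product of $\bigotimes_U\Lambda^{(U)}_{\mathbb{Q}}$ with $B$ is $B[[p]]$.

When all the sizes $|\vl(U)|$ are fixed, the $s_\vl$ and the corresponding monomials in the $p_l^{(U)}$ are two bases of one finite-dimensional space. Hence every $f\in B[[p]]$ has a unique expansion $\sum s_\vl\, b_\vl$. If the $b_\vl$ form a basis of $B$, then so do the coefficients of the monomials in $f$.

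\begin{definition}
A sequence $\ba=(a_1,a_2,\dots)$ in $A[[x]]$ is \emph{admissible} if no $a_l$ has a constant term and each monomial occurs in only finitely many $a_l$. For $f\in B[[p]]$, we define $f(\ba)\in B[[x]]$ by replacing each $p_l^{(U)}$ with the coordinate of $a_l$ at $[U]$.
\end{definition}

\noindent
A given monomial occurs in only finitely many of these coordinates, so each coefficient of $f(\ba)$ is a finite sum. We add and multiply sequences term by term, and put
\[
\ba*\bb=\ba+\bb+\ba\bb,\qquad\text{so that}\qquad 1+\ba*\bb=(1+\ba)(1+\bb).
\]
These operations preserve admissibility. The \emph{generic} sequence $\bp$ is given by $\bp_l=\sum_Up_l^{(U)}[U]$, and satisfies $f(\bp)=f$. We let $\bq$ be a second generic sequence, in new variables $q_l^{(U)}$. An identity in $\bp$ and $\bq$ specialises to any pair of admissible sequences.

\section{Wreath Products}
\subsection{Simple Objects}\label{simples}
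Let $\W{n}$ be the category of finite-dimensional modules over $\hopf\wr S_n=\hopf^{\otimes n}\rtimes S_n$, with $S_n$ acting diagonally on tensor products. For $M\in\C$, the external power $M^{\boxtimes n}$ is an object of $\W{n}$ on which $S_n$ permutes the factors. Reordering tensor factors gives the isomorphism \eqref{monoidal} in $\W{n}$, naturally in $M$ and $N$.

For $L\in\W{r}$ and $L'\in\W{m}$ we write $L\circ L'=\Ind_{S_r\times S_m}^{S_{r+m}}(L\boxtimes L')$. This product is associative and commutative up to isomorphism. If $V$ and $V'$ are representations of $S_r$ and $S_m$, then
\begin{equation}\label{ind}
(M^{\boxtimes r}\otimes V)\circ(M^{\boxtimes m}\otimes V')\cong M^{\boxtimes(r+m)}\otimes\Ind_{S_r\times S_m}^{S_{r+m}}(V\boxtimes V').
\end{equation}
The simple objects of $\W{n}$, each listed once, are
\[
R_\vl=\mathop{\bigcirc}_{U\in I}\big(U^{\boxtimes|\vl(U)|}\otimes\Sp^{\vl(U)}\big),\qquad|\vl|=n.
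\]
This is Clifford theory, and we recall the reason. A simple object is semisimple over $\hopf^{\otimes n}$, since its socle is $S_n$-stable. Each $S_n$-orbit of simple $\hopf^{\otimes n}$-modules contains a module $E=\boxtimes_UU^{\boxtimes n_U}$, whose stabiliser is $K=\prod_US_{n_U}$. The functors $V\mapsto\Ind_K^{S_n}(E\otimes V)$ and $\Hom_{\hopf^{\otimes n}}(E,-)$ are inverse equivalences between representations of $K$ and the objects of $\W{n}$ which are sums of conjugates of $E$ over $\hopf^{\otimes n}$.

\subsection{Tensor Powers}
\begin{definition}
A \emph{weighted object} of $\C$ or $\W{n}$ is a finite direct sum $M=\bigoplus_wM_w$ indexed by monomials $w$ in some variables $x$. Weights multiply under $\otimes$ and $\boxtimes$, and we put $\ch M=\sum_ww\,[M_w]$. We call $M$ \emph{positive} if the monomial $1$ is not one of its weights. For a positive weighted object $M$ of $\C$, let $\psi M$ be the admissible sequence whose $l$-th term is $\sum_ww^l[M_w]$.
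\end{definition}

\noindent
Directly from the definition,
\begin{equation}\label{psi}
\psi(M\oplus N)=\psi M+\psi N,\qquad\psi(M\otimes N)=(\psi M)(\psi N).
\end{equation}
Moreover, $f(\psi M)$ is an ordinary evaluation of symmetric functions: the $U$-th set of variables is the list of weights of the composition factors of $M$ isomorphic to $U$.

\begin{lemma}\label{power}
Let $M$ be a positive weighted object of $\C$, and give $\one$ the weight $1$. Then
\[
\ch\,(\one\oplus M)^{\boxtimes n}=\sum_{|\vm|\le n}s_\vm(\psi M)\,\big[R_\vm\circ\one^{\boxtimes(n-|\vm|)}\big].
\]
\end{lemma}
\begin{proof}
Choose a composition series $N^1\subset N^2\subset\cdots$ of $N=\one\oplus M$ by weighted subobjects. The sums $\sum_{i_1+\dots+i_n\le j}N^{i_1}\boxtimes\dots\boxtimes N^{i_n}$ filter $N^{\boxtimes n}$ by weighted subobjects in $\W{n}$. The canonical morphism $(\gr N)^{\boxtimes n}\to\gr(N^{\boxtimes n})$ is bijective, as one sees from a basis of $N$ adapted to the series. So neither side of the lemma changes if we replace $M$ by the direct sum of its composition factors. We may thus assume that $M=\bigoplus_UU\otimes V_U$, where the $V_U$ are weighted vector spaces.

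Expand the tensor power, and group its terms by the number of times each summand is chosen:
\[
(\one\oplus M)^{\boxtimes n}=\bigoplus_{m+\sum_Ur_U=n}\Big(\mathop{\bigcirc}_{U}\big(U^{\boxtimes r_U}\otimes V_U^{\otimes r_U}\big)\Big)\circ\one^{\boxtimes m}.
\]
By Schur--Weyl duality for each $V_U^{\otimes r_U}$, this is the direct sum of the objects $R_\vm\circ\one^{\boxtimes(n-|\vm|)}$ with multiplicity spaces $\bigotimes_U\mathbb{S}_{\vm(U)}(V_U)$. The weights of such a space add up to $s_\vm(\psi M)$.
\end{proof}

\section{The Limiting Grothendieck Ring}
\subsection{Two Bases}
Let $\vl[n]$ be the multipartition of $n$ obtained by placing a new first row of length $n-|\vl|$ on top of $\vl(\one)$. It is defined when $n-|\vl|\ge\vl(\one)_1$, and so in particular when $n\ge2|\vl|$. Write $\vl\prec\vm$ if $\vl(\one)\prec\vm(\one)$ and $\vl(U)=\vm(U)$ for all $U\ne\one$.

\begin{definition}
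Let $\Ginf$ be the $\mathbb{Q}$-vector space with a basis $X_\vl$ indexed by all multipartitions, and let $\mathcal{F}_d$ be the span of the $X_\vl$ with $|\vl|\le d$. Put
\[
Z_\vm=\sum_{\vl\prec\vm}X_\vl,\qquad F=\sum_\vm s_\vm\,Z_\vm\ \in\ \Ginf[[p]].
\]
\end{definition}

\noindent
Each $Z_\vm$ is $X_\vm$ plus terms of smaller size, so the $Z_\vm$ with $|\vm|\le d$ are also a basis of $\mathcal{F}_d$. Pieri's rule gives
\begin{equation}\label{FH}
F=H\sum_\vl s_\vl\,X_\vl,\qquad\text{where}\quad H=\sum_{r\ge0}h_r^{(\one)}.
\end{equation}
Define linear maps $\pi_n\colon\Ginf\to\G(\W{n})$ by $\pi_n(Z_\vm)=[R_\vm\circ\one^{\boxtimes(n-|\vm|)}]$ for $|\vm|\le n$, and $\pi_n(Z_\vm)=0$ otherwise.

\begin{lemma}\label{pieri}
If $n\ge2|\vl|$, then $\pi_n(X_\vl)=[R_{\vl[n]}]$. In particular, $\pi_n$ is injective on $\mathcal{F}_d$ when $n\ge2d$.
\end{lemma}
\begin{proof}
By the change of basis above, it is enough to show that $\pi_n(Z_\vm)=\sum_{\vl\prec\vm}[R_{\vl[n]}]$ when $n\ge2|\vm|$. Put $\mu=\vm(\one)$ and $m=n-|\vm|$. By \eqref{ind} and Pieri's rule, $R_\vm\circ\one^{\boxtimes m}$ is the sum of the simple objects obtained by replacing $\mu$ with a partition $\kappa$ of $|\mu|+m$ such that $\mu\prec\kappa$. Write $\kappa=(\kappa_1,\lambda)$. Then $\mu\prec\kappa$ means that $\lambda\prec\mu$ and $\kappa_1\ge\mu_1$. The second condition follows from the first, because $\kappa_1=m+|\mu|-|\lambda|\ge m\ge|\vm|\ge\mu_1$.
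\end{proof}

\subsection{The Functional Equation}
\begin{proposition}\label{finite}
For every $n$, the series $F_n=\pi_n(F)$ satisfies $F_n(\bp)F_n(\bq)=F_n(\bp*\bq)$.
\end{proposition}
\begin{proof}
Lemma \ref{power} says that $F_n(\psi M)=\ch\,(\one\oplus M)^{\boxtimes n}$ for every positive weighted object $M$. If $N$ is another, then $(\one\oplus M)\otimes(\one\oplus N)=\one\oplus L$, where $L=M\oplus N\oplus(M\otimes N)$ is positive. We have $\psi L=\psi M*\psi N$ by \eqref{psi}, so \eqref{monoidal} gives
\[
F_n(\psi M)F_n(\psi N)=F_n(\psi M*\psi N).
\]
Now fix $d\ge1$ and a finite set $J\subset I$. Take $M$ and $N$ to be copies of $\bigoplus_{U\in J}U^{\oplus d}$, with a different variable as the weight of each of the $2d|J|$ simple summands. The homogeneous polynomial $s_\vm(\psi M)s_\vn(\psi N)$ vanishes unless $\vm$ and $\vn$ are supported on $J$ and have at most $d$ rows in each component. The remaining polynomials are linearly independent, and there are finitely many in each degree. For these $\vm$ and $\vn$, the two sides of the proposition therefore have the same coefficient of $s_\vm(\bp)s_\vn(\bq)$. Every pair $\vm,\vn$ is covered by some $J$ and $d$.
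\end{proof}

\begin{theorem}\label{stability}
There is a unique bilinear product on $\Ginf$ such that
\begin{equation}\label{functional}
F(\ba)F(\bb)=F(\ba*\bb)
\end{equation}
for all admissible $\ba$ and $\bb$. It is associative, has unit $X_\varnothing$, and satisfies $\mathcal{F}_d\mathcal{F}_e\subset\mathcal{F}_{d+e}$. If $X_\vm X_\vn=\sum_\vl c_{\vm,\vn}^{\vl}X_\vl$, then
\[
[R_{\vm[n]}\otimes R_{\vn[n]}]=\sum_{|\vl|\le|\vm|+|\vn|}c_{\vm,\vn}^{\vl}\,[R_{\vl[n]}]\qquad\text{for all }n\ge2(|\vm|+|\vn|).
\]
\end{theorem}
\begin{proof}
Equation \eqref{functional} holds for all $\ba,\bb$ exactly when it holds for $\bp,\bq$. This says that $Z_\vm Z_\vn$ is the coefficient of $s_\vm(\bp)s_\vn(\bq)$ in $F(\bp*\bq)$, which we take as the definition of the product. Setting $\bp$ or $\bq$ to zero shows that $Z_\varnothing=X_\varnothing$ is a unit. If $p_l^{(U)}$ and $q_l^{(U)}$ have degree $l$, then every term of $s_\vl(\bp*\bq)$ has degree at least $|\vl|$. Hence $Z_\vm Z_\vn\in\mathcal{F}_{|\vm|+|\vn|}$.

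Comparing coefficients in Proposition \ref{finite} shows that each $\pi_n$ is multiplicative. By Lemma \ref{pieri}, no nonzero element is killed by every $\pi_n$, so the product is associative. The last assertion follows by applying $\pi_n$ to $X_\vm X_\vn$ and using Lemma \ref{pieri}.
\end{proof}

\noindent
Thus tensor product multiplicities stabilise, and their limits are the structure constants of $\Ginf$ in the basis $X_\vl$. In other words, $\Ginf$ is the limiting Grothendieck ring as defined in \cite[Section 7]{Ryba}.

\section{The Ring Structure of $\Ginf$}
\subsection{The Elements $T_l(U)$}
Write $(\lambda;U)$ for the multipartition whose only nonempty component is $\lambda$, at $U$.

\begin{definition}
For $l\ge1$, let $T_l\colon A\to\mathcal{F}_l$ be the linear map which sends $[U]$ to
\[
T_l(U)=\frac1l\sum_{\lambda\vdash l}\chi^\lambda_{(l)}\,Z_{(\lambda;U)}\qquad(U\in I).
\]
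For a sequence $\ba$, put $T(\ba)=\sum_lT_l(a_l)$.
\end{definition}

\noindent
By Lemma \ref{pieri}, $Z_{(\lambda;U)}$ is the stable value of $[(U^{\boxtimes l}\otimes\Sp^\lambda)\circ\one^{\boxtimes m}]$ as $m\to\infty$. So these are the elements $T_l(U)$ of \cite[Definition 8.2]{Ryba}.

Define the \emph{order} of a monomial in the $p_l^{(U)}$ to be its number of factors. By Frobenius' formula, $T_l(U)$ is the coefficient of $p_l^{(U)}$ in $F$. That is,
\begin{equation}\label{linear}
F=1+T(\bp)+(\text{terms of order at least }2).
\end{equation}

\subsection{Structure of the Limiting Grothendieck Ring}
Let $\mathfrak{g}=\bigoplus_{l\ge1}A$ be the space of finitely supported sequences in $A$. It is a Lie algebra under the commutator of the termwise product. Its universal enveloping algebra is $\mathcal{U}(\mathfrak{g})=\bigotimes_{l\ge1}\mathcal{U}(A)$.

\begin{theorem}[{\cite[Theorems 8.6 and 8.8]{Ryba}}]\label{structure}
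For $a,b\in A$ we have $[T_l(a),T_m(b)]=\delta_{l,m}T_l(ab-ba)$. The resulting homomorphism
\[
\bigotimes_{l\ge1}\mathcal{U}(A)\longrightarrow\Ginf,
\]
which is given by $T_l$ on the $l$-th copy of $A$, is an isomorphism.
\end{theorem}
\begin{proof}
Let $u_1,\dots,u_r\in\mathfrak{g}$, and let $t_1,\dots,t_r$ be variables. By \eqref{functional} and \eqref{linear},
\begin{equation}\label{multilinear}
T(u_1)\cdots T(u_r)=\text{the coefficient of }t_1\cdots t_r\text{ in }F\big((1+t_1u_1)\cdots(1+t_ru_r)-1\big).
\end{equation}
For $r=2$, the right side is $T(u_1u_2)$ plus the coefficient of $t_1t_2$ in $F(t_1u_1+t_2u_2)$. The latter is symmetric in $u_1$ and $u_2$. Hence $[T(u_1),T(u_2)]=T(u_1u_2-u_2u_1)$, which is the commutator formula.

Let $F_\alpha$ be the coefficient in $F$ of a monomial $\alpha$. The $F_\alpha$ form a basis of $\Ginf$, because the $Z_\vm$ do (Section \ref{subst}). Fix a total order on the pairs $(l,U)$. Given $\alpha=p_{l_1}^{(U_1)}\cdots p_{l_r}^{(U_r)}$, with its factors so arranged, let $u_i$ be the sequence with $[U_i]$ in position $l_i$ and zeros elsewhere. In \eqref{multilinear}, the monomials of $F$ of order greater than $r$ contribute nothing. Those of order $r$ see only the linear part $\sum t_iu_i$ of the argument, so among them only $\alpha$ contributes. Thus
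\[
T_{l_1}(U_1)\cdots T_{l_r}(U_r)=\alpha!\,F_\alpha+(\text{a combination of }F_\beta\text{ with }\beta\text{ of order less than }r),
\]
where $\alpha!$ is the product of the factorials of the exponents in $\alpha$. By triangularity, these ordered products form a basis of $\Ginf$. The corresponding ordered products span $\mathcal{U}(\mathfrak{g})$, so the homomorphism is bijective.
\end{proof}

\section{Generating Function for Irreducibles}
\noindent
We can now obtain the main theorem by taking the logarithm of $F$.

\begin{theorem}[{\cite[Theorem 9.10]{Ryba}}]\label{main}
In $\big(\bigotimes_{U\in I}\Lambda^{(U)}_{\mathbb{Q}}\big)\hat\otimes\,\Ginf$ we have
\[
\sum_\vl\Big(\prod_{U\in I}s_{\vl(U)}^{(U)}\Big)X_\vl=\Big(\sum_{r\ge0}(-1)^re_r^{(\one)}\Big)\prod_{l\ge1}\exp\Big(T_l\Big(\log\Big(1+\sum_{U\in I}p_l^{(U)}[U]\Big)\Big)\Big).
\]
\end{theorem}
\begin{proof}
For a series $y$ without constant term, write $(1+y)^t=\sum_{j\ge0}\binom tjy^j$. The coefficient of each monomial in this series is a polynomial in $t$, and
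\[
(1+y)^t=1+t\log(1+y)+O(t^2).
\]
Induction on $t$, using \eqref{functional}, shows that
\[
F^t=F\big((1+\bp)^t-1\big)\qquad\text{for }t=0,1,2,\dots.
\]
On both sides, the coefficient of each monomial in the $p_l^{(U)}$ is a polynomial in $t$. So the equality holds identically in $t$, and we may compare coefficients of $t^1$. On the left we get $\log F$. On the right, the argument of $F$ is $t\log(1+\bp)+O(t^2)$, so the terms of order at least $2$ in \eqref{linear} do not contribute. Therefore
\begin{equation}\label{log}
\log F=\sum_{l\ge1}T_l\big(\log(1+\bp_l)\big).
\end{equation}
The summands commute with each other by Theorem \ref{structure}, so $F=\prod_l\exp(T_l(\log(1+\bp_l)))$. The theorem follows from \eqref{FH}, since $H^{-1}=\sum_r(-1)^re_r^{(\one)}$.
\end{proof}

\section{Applications to Wreath Products}
\noindent
Two further results of \cite{Ryba} can be read off at once. The first is a formula for the stable multiplicities, which for $\hopf=k$ is Littlewood's formula \cite{Lit}.

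\begin{corollary}[{\cite[Theorem 10.2]{Ryba}}]
The multiplicity $c_{\vm,\vn}^{\vl}$ is the coefficient of $s_\vm(\bp)s_\vn(\bq)$ in $H(\bp\bq)\,s_\vl(\bp+\bq+\bp\bq)$.
\end{corollary}
\begin{proof}
Since $H=\exp\big(\sum_lp_l^{(\one)}/l\big)$, we have $H(\bp*\bq)=H(\bp)H(\bq)H(\bp\bq)$. Substitute \eqref{FH} into \eqref{functional} and cancel $H(\bp)H(\bq)$.
\end{proof}

\noindent
The second concerns Harman's \emph{basic hooks} $X_{((1^r);U)}$. The element $Z_{((1^r);U)}$ is a basic hook if $U\ne\one$, and equals $X_{((1^r);\one)}+X_{((1^{r-1});\one)}$ if $U=\one$ and $r\ge1$.

\begin{corollary}[{\cite[Proposition 9.9]{Ryba}}]
For $U\in I$ we have
\[
\log\Big(\sum_{r\ge0}Z_{((1^r);U)}\,t^r\Big)=\sum_{n\ge1}\frac{(-1)^{n-1}t^n}{n}\sum_{l\mid n}l\,T_l\big([U]^{n/l}\big).
\]
\end{corollary}
\begin{proof}
Substitute the sequence $a_l=(-1)^{l-1}t^l[U]$ into \eqref{log}. This sends $s_{((1^r);U)}$ to $t^r$, and every other $s_\vl$ to zero.
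\end{proof}

\noindent
By induction on $n$, this writes each $T_n(U)$ as a polynomial in basic hooks. Theorem \ref{main} then does the same for each $X_\vl$.

\section{Generalisation to Tensor Categories}
\noindent
As in \cite[Section 11]{Ryba}, let $\C$ now be a ring category \cite[Definition 4.2.3]{EGNO}. This is an essentially small, locally finite, $k$-linear abelian monoidal category whose tensor product is bilinear and biexact, and in which $\operatorname{End}(\one)=k$. The definition of $\vl[n]$, and hence of $\Ginf$, presupposes that $\one$ is simple, so we assume this too. It holds in every tensor category \cite[Section 4.3]{EGNO}.

The Deligne power $\C^{\boxtimes n}$ is again a ring category \cite[Sections 1.11 and 4.6]{EGNO}. Its tensor product is given by
\begin{equation}\label{deligne}
(M_1\boxtimes\dots\boxtimes M_n)\otimes(N_1\boxtimes\dots\boxtimes N_n)=(M_1\otimes N_1)\boxtimes\dots\boxtimes(M_n\otimes N_n),
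\end{equation}
naturally in all the objects and compatibly with permutations of the factors. The wreath product category $\W{n}$ is defined to be the category of $S_n$-equivariant objects of $\C^{\boxtimes n}$.

\begin{theorem}
All the results of Sections 4--8 hold for such a category $\C$.
\end{theorem}
\begin{proof}
By Takeuchi's theorem \cite{Tak}, the $k$-linear abelian category $\C$ is equivalent to the category of finite-dimensional comodules over a coalgebra $D$. Then $\C^{\boxtimes n}$ is the category of finite-dimensional $D^{\otimes n}$-comodules, $\boxtimes$ is the tensor product over $k$, and an object of $\W{n}$ is such a comodule with a compatible action of $S_n$. The classification of simple objects, equation \eqref{ind}, and Lemmas \ref{power} and \ref{pieri} do not involve the monoidal structure. They hold with the same proofs, with comodules in place of modules.

The monoidal structure is used only in the ring structures on $A$ and $\G(\W{n})$, in \eqref{psi}, and in the proof of Proposition \ref{finite}. These need only the unit object, a bilinear biexact tensor product, and the natural isomorphism \eqref{monoidal}, which is a special case of \eqref{deligne}. The remaining arguments are manipulations of formal series.
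\end{proof}

\end{document}
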